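\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}\vspace{5pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Ex}{\mathbb E}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ri}{\mathbf i}
\newcommand{\rj}{\mathbf j}
\newcommand{\ru}{\mathbf u}
\newcommand{\rv}{\mathbf v}

\begin{document}

\title{On the polynomial growth of point Ramsey numbers of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a poset on $n$ elements. Let $f(P,r)$ be the least size of a poset that has a monochromatic induced copy of $P$ in every $r$-coloring of its elements. The classical construction, a lexicographic power of $P$, gives $f(P,r)\le n^r$.

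It is proved that $f(P,r)=O(r^3n^7\log^4(rn))$ for all $P$ and $r$, so these Ramsey numbers are bounded by a single polynomial in $n$ and $r$. The same bound holds for $g(P,r)$, the least size of a poset in which every subset of density $1/r$ contains an induced copy of $P$. The construction also gives a host of size $O(n^7\log^4 n)$ for the ordering property of posets with a linear extension.

We also consider typical posets. It is shown that for fixed $r\ge 2$, almost all $P$ satisfy $g(P,r)=n^{2+o(1)}$ and $n^{2-2^{1-r}-o(1)}\le f(P,r)\le n^{2+o(1)}$.
\end{abstract}

\section{Introduction}

We study how large a partially ordered set must be if every coloring of its elements is to leave a monochromatic copy of a given poset. This problem goes back to the work of Ne\v{s}et\v{r}il and R\"odl \cite{NR84} and of Kierstead and Trotter \cite{KT87} in the 1980s. Our main result shows that polynomial size always suffices, with an exponent that depends neither on the poset nor on the number of colors.

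A {\em copy} of a poset $P$ in a poset $Q$ always means an induced copy, that is, the image of an injection $\phi$ with $x<_Py$ if and only if $\phi(x)<_Q\phi(y)$. We call $\phi$ an {\em embedding}. The {\em point Ramsey number} $f(P,r)$ is the least $|Q|$ such that every $r$-coloring of the elements of $Q$ has a monochromatic copy of $P$. Its density version $g(P,r)$ is the least $|Q|$ such that every subset of at least $|Q|/r$ elements contains a copy of $P$. Clearly $f(P,r)\le g(P,r)$. Let $f(n,r)$ be the maximum of $f(P,r)$ over all $n$-element posets $P$.

Replacing each element of $P$ by a copy of $P$, and iterating, gives $f(n,r)\le n^r$. For two colors this has the right order: $f(n,2)$ lies between about $n^2/4$ and $n^2$, see \cite{KT87}. A second bound comes from grids. If $P$ has dimension $t$, then $g(P,r)=O_P(r^t)$ by an observation of Gu\'spiel, Micek and Polak \cite{GMP18}, but $t$ can be as large as $\lfloor n/2\rfloor$. Much recent work treats the case where $Q$ is a Boolean lattice, see \cite{AW17,W24}. Such hosts are in general exponentially large in $n$. To our knowledge, no bound on $f(n,r)$ that is polynomial in $n$ with an exponent independent of $r$ was known.

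The corresponding question for graphs was answered long ago. Brown and R\"odl \cite{BR91} proved that $O(n^2\log^2n)$ vertices suffice for every fixed number of colors, and Eaton and R\"odl \cite{ER92} sharpened their estimate. These constructions place a random blowup of the given graph on each line of a projective plane. They do not carry over to posets, because relations placed on different lines compose, and the transitive closure destroys the induced copies.

The same obstacle appears in the {\em ordering property}. For a linear extension $\prec$ of $P$, let $\ord(P,\prec)$ be the least size of a poset $Q$ such that, for every linear extension of $Q$, some copy of $P$ is ordered by it according to $\prec$. This number is finite \cite{NR84,PTW85}, but the known proofs do not give polynomial bounds. For the analogous problem on graphs, R\"odl and Winkler \cite{RW89} obtained the bound $O(n^3\log^2n)$. We prove that both quantities are polynomial for posets as well.

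\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that the following hold for every poset $P$ on $n\ge2$ elements.
\begin{enumerate}
\item For all $r\ge1$ we have $f(P,r)\le g(P,r)\le Cr^3n^7\log^4(rn)$.
\item For every linear extension $\prec$ of $P$ we have $\ord(P,\prec)\le Cn^7\log^4n$.
\end{enumerate}
\end{theorem}

We do not determine the best exponent of $n$ in the worst case. For $f$ and $g$ it lies between $2$ and $7$. For posets of height $n^{o(1)}$ and fixed $r$, our construction has only $n^{2+o(1)}$ elements. The next two theorems show that this is the correct value of $g$ for almost all posets. They refer to an explicit family ${\cal P}_n$ of {\em incompressible posets}, defined in Section 3.

\begin{theorem}\label{t:typical}
A uniformly random partial order on $\{1,\ldots,n\}$ belongs to ${\cal P}_n$ with probability $1-o(1)$.
\end{theorem}

\begin{theorem}\label{t:lower}
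Let $r\ge2$ be fixed and let $P\in{\cal P}_n$. Then
$$
\Omega\left(\frac{n^2}{\log^2n}\right)\le g(P,r)\le n^{2+o(1)}
\qquad\mbox{and}\qquad
\Omega\left(\frac{n^{2-2^{1-r}}}{\log^2n}\right)\le f(P,r)\le n^{2+o(1)}\;.
$$
\end{theorem}

The usual quadratic lower bound needs $P$ to contain both a long chain and a large antichain. Almost all posets have height three, so Theorem \ref{t:lower} requires a different argument.

Our proofs use several earlier ideas. Assigning random roles along the edges of a sparse hypergraph, and then taking a union bound over colorings or orderings, is the method of \cite{BR91,NR78,RW89}. Obtaining unique directed paths from lattice vectors in strictly convex position goes back to Behrend \cite{B46} and is standard in lower bounds for shortcut sets and preservers \cite{AB18,CE06,H03}. The counting in Section 3 is in the spirit of Moon's bound for universal graphs \cite{M65}. In Section 5 we classify copies by the images of logarithmically many of their elements, a device used by Yuster \cite{Y19} to count induced copies of random graphs.

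Section 2 fixes notation and describes the system of lines on which our host is built. Section 3 introduces incompressible posets and proves Theorem \ref{t:typical}. Theorem \ref{t:main} is proved in Section 4. Section 5 shows that all copies of an incompressible matrix in a small host can be met by few rows, and Section 6 deduces Theorem \ref{t:lower}. We end with some open problems.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$, and $\log$ and $\ln$ denote the binary and natural logarithms. The {\em height} of a poset is the size of its longest chain. A {\em layering} of $P$ is an ordered partition $(P_1,\ldots,P_h)$ into nonempty sets such that $x<_Py$, $x\in P_i$ and $y\in P_j$ imply $i<j$. In particular, every layer is an antichain. Repeatedly removing the minimal elements gives a layering in which $h$ is the height of $P$. A linear extension is the same thing as a layering with $h=|P|$.

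For positive integers $d,\ell,m$ define
$$
X=[\ell]\times[\ell m]^d\times[d\ell m^2]\subset{\mathbb Z}^{d+2}\;,
$$
so that $|X|=d(\ell m)^{d+2}$. The first coordinate of a point is its {\em time}. The elements $a\in[m]^d$ are called {\em directions}, and we put $e_a=(1,a,\|a\|^2)$, where the norm is Euclidean. A {\em line of direction $a$} is a nonempty set of the form $X\cap(x+{\mathbb Z}e_a)$. Lines of different directions are regarded as different even if they consist of the same single point. The lines of any one direction partition $X$, and the points of a line have distinct times.

\begin{lemma}\label{l:lines}
For every direction $a$ the following hold.
\begin{enumerate}
\item There are at most $2^{d+1}|X|/\ell$ lines of direction $a$.
\item If $c_1,\ldots,c_s>0$ and $c_1e_{a_1}+\cdots+c_se_{a_s}$ is a multiple of $e_a$, then $a_1=\cdots=a_s=a$.
\end{enumerate}
\end{lemma}
\Proof
If $x\in X$ has time $x_0$, then the line of direction $a$ through $x$ is determined by $x-x_0e_a$. The first coordinate of this vector is zero, the next $d$ coordinates have absolute value less than $\ell m$, and the last has absolute value less than $d\ell m^2$. Hence there are at most $(2\ell m)^d\cdot2d\ell m^2=2^{d+1}|X|/\ell$ lines.

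For the second part, consider the linear functional $\psi(x_0,y,z)=z-2\langle a,y\rangle+x_0\|a\|^2$. It satisfies $\psi(e_{a'})=\|a'-a\|^2$ for every direction $a'$. Applying it gives $\sum_i c_i\|a_i-a\|^2=0$.
\qed

A {\em three-level partition} of a poset on $n$ elements is a layering $(P_1,P_2,P_3)$ in which each layer has at least $n/5$ elements and every element of $P_1$ is below every element of $P_3$. We use the following consequence of the structure theorem of Kleitman and Rothschild. In their theorem the layers have about $n/4$, $n/2$ and $n/4$ elements.

\begin{lemma}[\cite{KR75}]\label{l:kr}
All but a $o(1)$ fraction of the partial orders on $[n]$ have a three-level partition.
\end{lemma}

\section{Incompressible posets}

All matrices in this paper have entries in $\{0,1\}$. Informally, a matrix $M$ is incompressible if the submatrices that it shares with any small matrix are concentrated on a small set of its positions.

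Let $M$ be a $k\times k$ matrix and put $q=\lceil48\log k\rceil$. A {\em block} is a set of positions $I\times J$, where $I,J\subseteq[k]$ and $|I|=|J|=q$. The block {\em occurs} in a matrix $S$ if there are maps $\alpha$ from $I$ to the rows of $S$ and $\beta$ from $J$ to the columns of $S$ such that $S(\alpha(i),\beta(j))=M(i,j)$ for all $(i,j)\in I\times J$. These maps need not be injective.

\begin{definition}[incompressible matrix]
We call $M$ {\em incompressible} if for every matrix $S$, with $\sigma$ entries say, there is a set $F(S)\subseteq[k]^2$ of size at most $8\sigma$ that contains more than half of the positions of every block occurring in $S$.
\end{definition}

\begin{definition}[incompressible poset]
Let $k=\lceil n/5\rceil$. A poset $P$ on $n$ elements belongs to ${\cal P}_n$ if it has height at most three and has distinct elements $a_1,\ldots,a_k,b_1,\ldots,b_k$ for which the following matrix $M$ is incompressible: $M(i,j)=1$ if and only if $a_i<_Pb_j$.
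\end{definition}

\begin{lemma}\label{l:random}
A uniformly random $k\times k$ matrix $M$ is incompressible with probability $1-o(1)$.
\end{lemma}
\Proof
If $\sigma=0$ we may take $F(S)=\emptyset$, and if $\sigma>k^2$ we may take $F(S)=[k]^2$. So we only need to consider nonempty matrices $S$ with at most $k^2$ rows and at most $k^2$ columns.

Given $S$, choose blocks occurring in $S$ one after another, each having at least half of its positions outside the union of the previous ones, for as long as this is possible. If at most $8\sigma/q^2$ blocks are chosen, their union serves as $F(S)$. Otherwise there is such a sequence of $z=\lfloor8\sigma/q^2\rfloor+1$ blocks.

We bound the probability of the latter event for fixed dimensions of $S$. There are $2^\sigma\le2^{zq^2/8}$ choices for $S$. There are at most $(k\cdot k^2)^{2q}\le2^{q^2/8}$ choices for each block together with its maps $\alpha$ and $\beta$. Once these are chosen, at least $zq^2/2$ distinct entries of $M$ must take prescribed values. The probability is therefore at most
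$$
2^{zq^2/8}\cdot2^{zq^2/8}\cdot2^{-zq^2/2}\le2^{-q^2/4}\;.
$$
There are at most $k^4$ choices for the dimensions, and $k^42^{-q^2/4}=o(1)$.
\qed

\noindent{\bf Proof of Theorem \ref{t:typical}.}
Let $\Omega$ be the set of pairs consisting of a partial order on $[n]$ and a three-level partition of it. For a fixed partition $(P_1,P_2,P_3)$, the relations from $P_1$ to $P_2$ and from $P_2$ to $P_3$ can be chosen freely. Thus in a random member of $\Omega$ with this partition, they form two independent uniformly random matrices. By Lemma \ref{l:random}, only $o(|\Omega|)$ members of $\Omega$ have their poset outside ${\cal P}_n$.

Moreover, in all but $o(|\Omega|)$ members, every element of $P_2$ is above some element of $P_1$ and below some element of $P_3$. In that case $P_1$ is the set of minimal elements and $P_3$ is the set of maximal elements, so distinct such members have distinct posets. Hence there are at least $(1-o(1))|\Omega|$ partial orders on $[n]$. It follows that those which have a three-level partition and are outside ${\cal P}_n$ form a $o(1)$ fraction. Lemma \ref{l:kr} completes the proof.
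\qed

\section{Proof of the main result}

We prove a more general statement, which handles dense subsets and linear extensions together.

\begin{theorem}\label{t:host}
For every positive integer $d$ there is a constant $C_d$ with the following property. Let $P$ be a poset on $n\ge2$ elements with a layering $(P_1,\ldots,P_h)$, and let $r$ be a positive integer. Then there is a nonempty poset $Q$ with
$$
|Q|\le C_d\,(rh)^{d+2}\,n^{2+2/d}\log^4(rn)
$$
such that for every $U\subseteq Q$ with $|U|\ge|Q|/r$ and every linear extension $\prec$ of $Q[U]$, there is an embedding $\phi$ of $P$ into $Q[U]$ satisfying
\begin{equation}\label{e:ordered}
\phi(x)\prec\phi(y)\qquad\mbox{whenever } x\in P_i,\ y\in P_j \mbox{ and } i<j\;.
\end{equation}
\end{theorem}

Both parts of Theorem \ref{t:main} follow by taking $d=1$ and the layering given by a linear extension of $P$, so that $h=n$. For the second part we take $r=1$.

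\medskip
\Proof
Set
$$
b=\lceil8n\ln n\rceil\;,\qquad \ell=2^{d+6}rh\;,\qquad m=\left\lceil(Kn\ln(rn))^{1/d}\right\rceil\;,
$$
where $K=K(d)$ is a large constant. Let $X$ be as in Section 2. The ground set of $Q$ is $X\times[b]$, whose size is $N=bd(\ell m)^{d+2}$. Since $h\le n$, we have $\ln N=O_d(\ln K+\ln(rn))$. As $\ln(rn)\ge\ln2$, we can choose $K$, depending only on $d$, so that
\begin{equation}\label{e:directions}
m^d\ge256\,n\ln N\;.
\end{equation}
With this choice, $N$ satisfies the bound in the theorem.

The time of an element $(x,s)\in X\times[b]$ is the time of $x$. We say that this element is {\em on} a line $L$ if $x\in L$. For every line $L$ and every element $u$ on $L$, choose a {\em role} $\rho_L(u)\in P$ uniformly at random, all choices being independent. Draw an arc from $u$ to $w$ if they are on a common line $L$, the time of $u$ is less than the time of $w$, and $\rho_L(u)\le_P\rho_L(w)$. Note that equal roles produce an arc. Time increases along arcs, so the transitive closure of this digraph is a partial order. This is our poset $Q$.

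The first step is to check that taking the closure adds no relations inside a line.

\begin{lemma}\label{l:closure}
Let $u$ and $w$ be on a line $L$. Then $u<_Qw$ if and only if the time of $u$ is less than the time of $w$ and $\rho_L(u)\le_P\rho_L(w)$.
\end{lemma}
\Proof
The condition is sufficient by definition. Conversely, consider a directed path from $u$ to $w$. Each of its arcs changes the $X$-coordinate by a positive multiple of $e_{a'}$, where $a'$ is the direction of the line that produced the arc. The total change is a multiple of $e_a$, where $a$ is the direction of $L$. By Lemma \ref{l:lines}, all these lines have direction $a$, so they all equal $L$. Along the path the time increases and $\rho_L$ weakly increases in $P$, and the claim follows.
\qed

Fix a set $U\subseteq X\times[b]$ with $|U|\ge N/r$ and an arbitrary linear order $\prec$ on $U$. Call the pair $(U,\prec)$ {\em bad} if $\prec$ is a linear extension of $Q[U]$ and no embedding of $P$ into $Q[U]$ satisfies (\ref{e:ordered}). We must show that with positive probability no pair is bad. Let $U_L$ be the set of elements of $U$ on the line $L$, and call $L$ {\em heavy} if $|U_L|\ge16hb$.

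\begin{lemma}\label{l:heavy}
For every heavy line $L$ there is an event $B_L$, determined by $\rho_L$, which holds whenever $(U,\prec)$ is bad and satisfies
$$
\Pr[B_L]\le\exp\left(-\frac{|U_L|}{64n}\right)\;.
$$
\end{lemma}
\Proof
Put $s=|U_L|$. An {\em inversion} is a pair $u,w\in U_L$ such that the time of $u$ is less than the time of $w$, but $w\prec u$. Fix a maximal family of pairwise disjoint inversions. This family does not depend on the roles. We distinguish two cases.

\smallskip
\noindent{\bf Case 1:} The family has at least $s/4$ members.
If the two elements $u,w$ of an inversion have the same role on $L$, then $u<_Qw$, and $\prec$ is not a linear extension. So we may let $B_L$ be the event that the two roles differ in every member of the family. Then $\Pr[B_L]\le(1-1/n)^{s/4}\le e^{-s/(4n)}$.

\smallskip
\noindent{\bf Case 2:} The family has fewer than $s/4$ members.
Deleting their elements leaves a set $W\subseteq U_L$ of more than $s/2$ elements with no inversion. At most $b$ elements of $W$ have any given time. Scan the times in increasing order, add all elements of $W$ with the current time to the current group, and close the group as soon as it has at least $b$ elements. Each closed group has fewer than $2b$ elements, and fewer than $b$ elements are left over. The number $z$ of closed groups therefore satisfies
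$$
z\ge\frac{s/2-b}{2b}\ge\frac{s}{8b}\ge2h\;.
$$

Call a group {\em full} if $\rho_L$ takes all $n$ values on it. Suppose that at least $h$ groups are full. For $x\in P_i$, let $\phi(x)$ be an element with role $x$ in the $i$th full group. If $x<_Py$, then $y$ is in a later layer than $x$, so $\phi(x)<_Q\phi(y)$. If $x$ and $y$ are incomparable, then so are $\phi(x)$ and $\phi(y)$, by Lemma \ref{l:closure}. Hence $\phi$ is an embedding. It satisfies (\ref{e:ordered}) because $W$ has no inversion.

So we may let $B_L$ be the event that at least $z/2$ of the groups are not full. The groups fail to be full independently, each with probability at most $ne^{-b/n}\le e^{-b/(2n)}$. Since $b/(8n)\ge\ln2$, we get
$$
\Pr[B_L]\le2^ze^{-zb/(4n)}\le e^{-zb/(8n)}\le e^{-s/(64n)}\;.
$$
\qed

By Lemma \ref{l:lines}, the lines of a given direction that are not heavy contain together at most
$$
16hb\cdot\frac{2^{d+1}|X|}{\ell}=\frac{N}{2r}\le\frac{|U|}{2}
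$$
elements of $U$. Hence the sum of $|U_L|$ over the heavy lines of all directions is at least $m^d|U|/2$. The events $B_L$ are independent, so Lemma \ref{l:heavy} and (\ref{e:directions}) give
$$
\Pr[(U,\prec)\mbox{ is bad}]\le\exp\left(-\frac{m^d|U|}{128n}\right)\le N^{-2|U|}\;.
$$
There are at most $N^s$ pairs $(U,\prec)$ with $|U|=s$. The probability that some pair is bad is thus at most $\sum_{s\ge1}N^{-s}<1$. This proves Theorem \ref{t:host}.
\qed

\section{Meeting all copies of an incompressible matrix}

A {\em copy} of a $k\times k$ matrix $M$ in a matrix $G$ is a pair $(x,y)$, where $x=(x_1,\ldots,x_k)$ is a sequence of distinct rows of $G$, $y=(y_1,\ldots,y_k)$ is a sequence of distinct columns of $G$, and $G(x_i,y_j)=M(i,j)$ for all $i,j$. A set of rows {\em meets} the copy if it contains some $x_i$.

\begin{theorem}\label{t:hit}
There is an absolute constant $C_0$ such that the following holds for all sufficiently large $k$. If $M$ is an incompressible $k\times k$ matrix and $G$ is any $N\times N$ matrix, then some set of at most
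$$
\frac{C_0N^2\log^2k}{k^2}
$$
rows of $G$ meets every copy of $M$.
\end{theorem}

The idea is as follows. If many rows are needed, then there is a distribution on copies in which no row of $G$ is likely to play any given role. We then take a small random submatrix $S$ of $G$. The blocks occurring in $S$ turn out to be spread over too many positions of $M$ to be captured by $F(S)$.

We first need a lemma saying that a small amount of information does not help to predict a random element of a large random set.

\begin{lemma}\label{l:popular}
Let $100\le t\le k$, where $t$ is divisible by $20$, and let $I$ be a uniformly random $t$-subset of $[k]$. Let $Z$ be a random variable taking at most $2^{t/20}$ values. Suppose that, conditioned on $I$ and $Z$, the random index $\ri$ is uniform in $I$. Call $i\in[k]$ {\em popular} for a value $z$ if $\Pr[\ri=i\mid Z=z]>250/k$. Then $\ri$ is popular for $Z$ with probability at most $1/10$.
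\end{lemma}
\Proof
The set $A_z$ of indices that are popular for $z$ has at most $k/250$ elements. Hence, for every fixed $z$,
$$
\Pr\left[|I\cap A_z|\ge\frac t{20}\right]\le\binom{t}{t/20}250^{-t/20}\le\left(\frac{20e}{250}\right)^{t/20}\le4^{-t/20}\;.
$$
So with probability at least $1-2^{-t/20}$, we have $|I\cap A_z|<t/20$ for all $z$ simultaneously. It follows that $\Pr[\ri\in A_Z]\le2^{-t/20}+1/20\le1/10$.
\qed

\noindent{\bf Proof of Theorem \ref{t:hit}.}
Let $\tau$ be the least number of rows meeting all copies. We may assume that $\tau\ge1$. Since $\tau\le N$, we may also assume that $N\le k^2/\log^2k$. Recall that $q=\lceil48\log k\rceil$, and set
$$
\lambda=2500q\;,\qquad p=\frac{\lambda}{k}\;,\qquad t=160\lambda\lceil\log k\rceil\;.
$$
For large $k$ we have $p<1$ and $100\le t\le k$.

For every $t$-subset $I$ of $[k]$, fix a maximal family ${\cal F}_I$ of copies whose row sets $\{x_i:i\in I\}$ are pairwise disjoint. By maximality, the union of these row sets meets every copy. Therefore $|{\cal F}_I|\ge\tau/t$.

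Choose $I$ uniformly at random. Given $I$, choose $(x,y)\in{\cal F}_I$, $\ri\in I$ and $\rj\in[k]$ uniformly and independently, and put $\rv=x_{\ri}$ and $\ru=y_{\rj}$. The pair $(\ri,\rj)$ is uniform on $[k]^2$. For $i\in I$ and a row $v$, at most one member of ${\cal F}_I$ has $x_i=v$. Hence for all $v,i,j$,
\begin{equation}\label{e:rows}
\Pr[\rv=v,\ \ri=i,\ \rj=j]\le\frac{t}{\tau k^2}\;.
\end{equation}

It is convenient to spread out the columns too. Replace each column $u$ of $G$ by $\lceil N\Pr[\ru=u]\rceil$ identical columns, and replace each $y_j$ by one of its duplicates, chosen uniformly and independently. We keep the notation $G$, $y$ and $\ru$ for the new objects. Now $G$ has $N$ rows and at most $2N$ columns, $(x,y)$ is still a copy of $M$, inequality (\ref{e:rows}) still holds, and
\begin{equation}\label{e:columns}
\Pr[\ru=u]\le\frac1N\qquad\mbox{for every column }u\;.
\end{equation}
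Also, $\ri$ is still uniform in $I$ when conditioned on $I,x,y$ and $\rj$.

Finally, independently of all this, choose a set $R$ of rows and a set $C$ of columns by including each row and each column independently with probability $p$. Let $F=F(G[R,C])$ be the set of positions supplied by incompressibility. It is a function of $R$ and $C$, and
\begin{equation}\label{e:small}
\Ex|F|\le8\,\Ex\big[|R||C|\big]\le16p^2N^2\;.
\end{equation}

\begin{lemma}\label{l:captured}
$\Pr[\rv\in R,\ \ru\in C,\ (\ri,\rj)\in F]\ge p^2/3$.
\end{lemma}
\Proof
Let $J=\{j\in[k]:y_j\in C\}$. Its size has distribution $Bin(k,p)$, with mean $\lambda$. If $0.9\lambda\le|J|\le2\lambda$, let $Z$ be the restriction of $y$ to $J$, viewed as a partial map from $[k]$ to the columns. Otherwise let $Z=\emptyset$. Since $\lambda$ tends to infinity with $k$, we have $\Pr[Z=\emptyset]=o(1)$. The number of possible values of $Z$ is at most
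$$
(2Nk+1)^{2\lambda}\le k^{8\lambda}\le2^{t/20}\;.
$$
Call $i$ popular for $(C,Z)$ if $\Pr[\ri=i\mid C,Z]>250/k$. As $C$ is independent of $(I,x,y,\ri)$, we can apply Lemma \ref{l:popular} for each fixed $C$. Thus $\ri$ is popular for $(C,Z)$ with probability at most $1/10$.

When $Z\ne\emptyset$, call an index $i$ {\em deficient} if both of the following hold:
\begin{enumerate}
\item[(a)] some row $v\in R$ satisfies $G(v,y_j)=M(i,j)$ for all $j\in J$;
\item[(b)] at most half of the indices $j\in J$ satisfy $(i,j)\in F$.
\end{enumerate}
The set of deficient indices is determined by $R$, $C$ and $Z$. We claim that it has fewer than $q$ elements. Suppose that $I'$ is a set of $q$ deficient indices. By (b), $F$ contains at most half of $I'\times J$. Since $|J|\ge q$, averaging gives a $q$-subset $J'$ of $J$ such that $F$ contains at most half of $I'\times J'$. By (a), this block occurs in $G[R,C]$, contrary to the choice of $F$.

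The set $R$ is independent of $(\ri,C,Z)$. Conditioning on $R$, $C$ and $Z$, we therefore obtain
$$
\Pr[Z\ne\emptyset,\ \ri\mbox{ is deficient},\ \ri\mbox{ is not popular for }(C,Z)]\le\frac{250q}{k}=\frac p{10}\;.
$$

Now condition on the event $\rv\in R$. This event has probability $p$, so the last probability becomes at most $1/10$. The conditioning does not change the joint distribution of $(I,x,y,\ri,C)$. Hence, with conditional probability at least $1-o(1)-1/10-1/10\ge3/4$, we have $Z\ne\emptyset$ and $\ri$ is not deficient. When this happens, the row $\rv$ shows that $\ri$ satisfies (a), so (b) fails. Thus more than $0.45\lambda$ indices $j$ satisfy $y_j\in C$ and $(\ri,j)\in F$. Since $\rj$ is uniform and independent of $(I,x,y,\ri,R,C)$,
$$
\Pr[\ru\in C,\ (\ri,\rj)\in F\mid\rv\in R]\ge\frac34\cdot\frac{0.45\lambda}{k}\ge\frac p3\;.
$$
\qed

We next bound the same probability from above. The variable $\ru$ takes at most $2N\le2^{t/20}$ values. By Lemma \ref{l:popular}, $\ri$ is popular for $\ru$ with probability at most $1/10$. Define
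$$
\pi_{ij}(v,u)=\Pr[\rv=v,\ \ru=u,\ \ri=i,\ \rj=j]
$$
if $i$ is not popular for the value $u$ of $\ru$, and $\pi_{ij}(v,u)=0$ otherwise. The sum of all these numbers is at most $1$. By (\ref{e:rows}), (\ref{e:columns}) and the definition of popularity,
\begin{equation}\label{e:marginals}
\sum_{v,u}\pi_{ij}(v,u)\le\frac1{k^2}\;,\qquad
\sum_u\pi_{ij}(v,u)\le\frac{t}{\tau k^2}\;,\qquad
\sum_v\pi_{ij}(v,u)\le\frac{250}{Nk}\;.
\end{equation}
Let
$$
Y_{ij}=p^{-2}\sum_{v\in R}\sum_{u\in C}\pi_{ij}(v,u)\;.
$$
The pair $(R,C)$ is independent of $(\rv,\ru,\ri,\rj)$. In particular, the probability that $\rv\in R$, $\ru\in C$ and $\ri$ is popular for $\ru$ is at most $p^2/10$. Together with Lemma \ref{l:captured}, this gives
\begin{equation}\label{e:first}
\Ex\sum_{(i,j)\in F}Y_{ij}\ge\frac13-\frac1{10}>\frac15\;.
\end{equation}

In the expansion of $\Ex Y_{ij}^2$, the coefficient of $\pi_{ij}(v,u)\pi_{ij}(v',u')$ is $1$, $p^{-1}$ or $p^{-2}$ according as none, one or both of the equalities $v=v'$ and $u=u'$ hold. Sum first over $(v',u')$ using (\ref{e:marginals}), whose middle inequality also bounds each single term. Then sum over $v,u,i,j$. We obtain
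$$
\Ex\sum_{i,j}Y_{ij}^2\le\frac1{k^2}+\frac{250}{pNk}+\frac{t}{p\tau k^2}+\frac{t}{p^2\tau k^2}
\le\frac1{k^2}+\frac{250}{pNk}+\frac{2t}{p^2\tau k^2}\;.
$$
By (\ref{e:first}), the Cauchy--Schwarz inequality and (\ref{e:small}),
$$
\frac1{25}\le\Ex|F|\cdot\Ex\sum_{i,j}Y_{ij}^2
\le16\left(\frac{\lambda N}{k^2}\right)^2+\frac{4000\lambda N}{k^2}+\frac{32tN^2}{\tau k^2}\;.
$$
Since $\lambda=O(\log k)$ and $N\le k^2/\log^2k$, the first two terms on the right are $o(1)$. So the third is at least $1/32$ for large $k$, that is, $\tau\le1024\,tN^2/k^2$. As $t=O(\log^2k)$, the theorem follows.
\qed

\section{Almost all posets}

We can now prove Theorem \ref{t:lower}. Let $P\in{\cal P}_n$ with $n$ large, and let $r\ge2$ be fixed.

The poset $P$ has a layering with at most three layers. For every fixed $d$, Theorem \ref{t:host} gives
$$
f(P,r)\le g(P,r)=O_{d,r}\left(n^{2+2/d}\log^4n\right)\;.
$$
Since $d$ is arbitrary, both upper bounds follow.

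For the lower bounds, let $Q$ be any poset on $N$ elements. Let $G$ be the matrix indexed by $Q\times Q$ with $G(v,u)=1$ if and only if $v<_Qu$. Every copy of $P$ in $Q$ yields a copy in $G$ of the incompressible matrix of $P$, whose order is $\lceil n/5\rceil$. By Theorem \ref{t:hit}, there is an absolute constant $0<c<1$ such that, with $D=cn^2/\log^2n$,
\begin{equation}\label{e:hit}
\mbox{some set of at most $N^2/D$ elements of $Q$ meets every copy of $P$.}
\end{equation}

If $N\le D/2$, then the complement of this set has at least $N/2\ge N/r$ elements and contains no copy of $P$. Hence $g(P,r)>D/2$.

Suppose now that $N<D^{1-2^{-r}}$. Put $Q_0=Q$, and let $Q_{s+1}\subseteq Q_s$ be the set obtained by applying (\ref{e:hit}) to $Q_s$. Then $|Q_{s+1}|/D\le(|Q_s|/D)^2$, and so
$$
|Q_r|\le D\left(\frac ND\right)^{2^r}<1\;.
$$
The $r$ sets $Q_s\setminus Q_{s+1}$, for $0\le s<r$, therefore partition $Q$, and none of them contains a copy of $P$. It follows that
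$$
f(P,r)\ge D^{1-2^{-r}}\ge\frac{c\,n^{2-2^{1-r}}}{\log^2n}\;.
$$
\qed

\section{Concluding remarks and open problems}

Theorem \ref{t:lower} determines the typical exponent of $g$ for every $r\ge2$, but it determines that of $f$ only in the limit of many colors. The loss arises because each application of (\ref{e:hit}) spends a new color. We expect that this is not necessary.

\begin{conj}
Almost all posets $P$ on $n$ elements satisfy $f(P,2)=n^{2-o(1)}$.
\end{conj}

The main remaining problem is to find the best exponents in Theorem \ref{t:main}. The following lower bound iterates the usual chain and antichain argument for two colors.

\begin{prop}
For all $n\ge4$ and $r\ge1$ we have $f(n,r)>\binom r2\left(\lfloor n/2\rfloor-1\right)^2$.
\end{prop}
\Proof
Let $k=\lfloor n/2\rfloor-1$, and let $P$ be an $n$-element poset containing a chain and an antichain of $k+1$ elements each. Neither a union of $k$ chains nor a union of $k$ antichains contains a copy of $P$. We show by induction on $r$ that every poset with at most $\binom r2k^2$ elements can be partitioned into $r$ sets of these two kinds. For $r=1$ the poset is empty.

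For $r\ge2$, remove a longest chain $k$ times in succession, and let the removed elements form one set. If the remaining poset has height at most $(r-1)k$, then its layers can be distributed among $r-1$ sets, at most $k$ in each. Otherwise each removed chain had more than $(r-1)k$ elements. Then at most $\binom{r-1}2k^2$ elements remain, and the induction hypothesis applies.
\qed

We thus have $\Omega(r^2n^2)\le f(n,r)\le O(r^3n^7\log^4(rn))$ for $r\ge2$ and $n\ge4$. We do not know whether $f(n,r)=n^{2+o(1)}$ for every fixed $r\ge 3$, as is the case for graphs. By Theorem \ref{t:host}, a poset that needs $n^{2+\epsilon}$ elements must have height at least $n^{\delta}$, for some $\delta=\delta(\epsilon)>0$ and all large $n$.

\end{document}
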